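\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{examp}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\M{\mathbb M}
\newcommand\gdel{{\mathcal G}_\delta}
\newcommand\E{{\mathcal E}}
\newcommand\K{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cR{{\mathcal R}}
\newcommand\cH{{\mathcal H}}
\newcommand\vare{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\renewcommand\Re{\mathrm{Re\,}}

\title{A non-commutative Denjoy--Wolff Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a non-commutative self-map of any polynomial polyhedron, either all orbits stay away from the boundary, or they all approach a fixed family of boundary faces. In the second case they approach the boundary at a universal mean rate $k^{-1/2}$, which is sharp. The family cannot be reduced to a single face: Herv\'e's form of the Denjoy--Wolff theorem is false for non-commutative maps of matrix balls. We give consequences for the bidisk and for bounded symmetric domains.
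\end{abstract}

\section{Introduction}

Let $\phi$ be a holomorphic self-map of the unit disk $\D$ with no fixed point. Then there is a point $\tau\in\partial\D$ at which Julia's inequality holds with constant one,
\begin{equation}\label{wolff}
\frac{|\phi(z)-\tau|^2}{1-|\phi(z)|^2}\ \le\ \frac{|z-\tau|^2}{1-|z|^2},
\end{equation}
and the iterates of $\phi$ converge to $\tau$. This application of Julia's inequality is due to J.~Wolff \cite{wo} and A.~Denjoy \cite{de}.

M.~Herv\'e extended the theorem to the ball \cite{he63}. On the bidisk the iterates need not converge, but he showed that they accumulate on a single face of the boundary \cite{he54}. For the polydisk and convex domains, see M.~Abate and J.~Raissy \cite{ar} and F.~Bracci and A.~Y.~\"Okten \cite{bo}. C.-H.~Chu \cite{chu} records the extension of Herv\'e's theorem to bounded symmetric domains as a long-standing question, and proves it under an extra hypothesis on one orbit. M.~Jury and G.~Tsikalas \cite{jt} studied the bidisk using Hilbert space models.

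In non-commuting variables, G.~Popescu \cite{po} proved a version of \eqref{wolff} on the row ball. S.~Belinschi and E.~Shamovich \cite{bs} proved that the iterates converge there and on the maximal quantization of the ball, and obtained a horosphere theorem for bounded matrix convex sets. J.~M\raise.5ex\hbox{c}Carthy and J.~Pascoe \cite{mp} proved a Julia inequality on every polynomial polyhedron.

This paper treats iteration in the generality of \cite{mp}. We find how fast orbits must approach the boundary and where they go, and we show that the single face statement is false. The tool for the positive results is an exact, variational form of Julia's inequality, which turns a non-commutative map into an order-preserving map on positive matrices.

\subsection{Non-commutative Self-maps}

Write $\M_n$ for the $n$-by-$n$ complex matrices. Let $\delta$ be a matrix of polynomials in $d$ non-commuting variables. After padding with zeros, $\delta$ is $J$-by-$J$. It defines the polynomial polyhedron
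\[
\gdel\ =\ \bigcup_{n\ge1}\{x\in\M_n^d:\ \|\delta(x)\|<1\},
\]
which we assume is non-empty. The $n$-th set in the union is called \emph{level} $n$. When the entries of $\delta$ are $J^2$ independent variables, we call $\gdel$ the \emph{$J$-by-$J$ matrix ball}. A function on $\gdel$ is \emph{nc} if it sends level $n$ into $\M_n$ and respects direct sums and joint similarities. An \emph{nc self-map} is a $d$-tuple $f$ of nc functions that maps $\gdel$ into itself.

For $x\in\gdel$ we write
\[
x_0=x,\qquad x_{k+1}=f(x_k),\qquad \vare_k=1-\|\delta(x_k)\|.
\]

\begin{definition}
The map $f$ is \emph{escaping} if $\inf_k\vare_k=0$.
\end{definition}

By Corollary~\ref{compare}, this depends neither on $x$ nor on its level. If the levels are bounded and convex, it just says that $f$ has no fixed point.

\subsection{Principal Results}

The first result is a universal speed of escape. No convexity of $\gdel$, and no boundary regularity of $f$, is needed.

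\medskip\noindent
{\bf Theorem~\ref{rate}.} {\em Let $f$ be an escaping nc self-map of $\gdel$, and let $r<1$. There is a constant $C$ such that, for all $x$ with $\|\delta(x)\|\le r$ and all $m$,
\begin{equation}\label{mainrate}
\vare_m\,(\vare_0+\vare_1+\dots+\vare_m)\ \le\ C.
\end{equation}
Consequently $\vare_0+\dots+\vare_m\le\sqrt{2C(m+1)}$, and for each $\vare>0$ at most $C/\vare^2$ indices $k$ satisfy $\vare_k\ge\vare$.}

\medskip
The exponents are sharp (Example~\ref{exsharp}). For estimates of this type on the disk, see D.~Betsakos \cite{be} for semigroups, and A.~Christodoulou and K.~Zarvalis \cite{cz} for discrete iteration. Our bound is $O(k^{-1/2})$ in the mean; we do not claim this for each individual $k$.

The second result says that the role of the Denjoy--Wolff point is played by a partial isometry, the same one at all levels.

\medskip\noindent
{\bf Theorem~\ref{where}.} {\em Let $f$ be an escaping nc self-map of $\gdel$. There are a non-zero subspace $S\subseteq\C^J$, an isometry $\tau:S\to\C^J$, and unit vectors $\xi_k\in S$ such that, for every $n$ and every $x$ at level $n$,
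\begin{equation}\label{mainwhere}
\|\delta(x_k)(\xi_k\otimes I_n)-\tau\xi_k\otimes I_n\|\ \to\ 0 .
\end{equation}
If $\dim S=1$, or if $\vare_k$ decays exponentially, then $\xi_k$ can be taken independent of $k$.}

\medskip
The analogue of Herv\'e's theorem would say that $\xi_k$ can always be taken constant. Our third result is that this fails, even on a matrix convex domain whose levels are bounded symmetric domains.

\medskip\noindent
{\bf Theorem~\ref{fail}.} {\em Let $\gdel$ be the product of two $2$-by-$2$ matrix balls, or the $J$-by-$J$ matrix ball with $J\ge4$. There is an nc self-map of $\gdel$ such that every orbit, at every level, tends to the boundary, and the convex hull of its cluster set meets $\gdel$. In particular, no orbit accumulates on a single proper face.}

\medskip
We do not determine the smallest $J$ for which this happens.

\section{Background material}

\subsection{Fixed points on convex domains}

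\begin{theorem}[{\cite[Theorem 2.4.20]{ab}}]\label{abate}
A holomorphic self-map of a bounded convex domain in $\C^d$ has a fixed point if and only if some orbit is relatively compact in the domain.
\end{theorem}

We shall use the maximum principle in the following form. If a holomorphic matrix-valued function on a connected open set has norm at most $1$, and norm less than $1$ at one point, then its norm is less than $1$ everywhere.

\subsection{Realizations of nc functions}

Throughout, an operator on one factor of a tensor product is extended by the identity on the other factors, without change of notation.

\begin{theorem}[{\cite[Section 8]{am}, \cite[Section 3]{bmv}}]
Let $\Phi$ be a $J$-by-$J$ matrix of nc functions on $\gdel$ with $\|\Phi\|\le1$. There are a Hilbert space $\E$ and a unitary
$V=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $\C^J\oplus(\C^J\otimes\E)$ such that $\Phi(x)=F(\delta(x))$, where
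\[
F(Z)\ =\ A+BZ(I-DZ)^{-1}C .
\]
The function $F$ is defined, and has norm at most $1$, at every strict contraction $Z$ on $\C^J\otimes\C^n$.
\end{theorem}

We apply this to $\Phi=\delta\circ f$, so that
\begin{equation}\label{semi}
\delta(x_{k+1})\ =\ F(\delta(x_k)).
\end{equation}
The maximum principle at a level where $\gdel$ is non-empty gives $\|A\|<1$. A second application gives $\|F(Z)\|<1$ at all levels. So $F$ can be iterated on the whole $J$-by-$J$ matrix ball.

\section{A Variational Julia Inequality and Consequences}

Let $\K=\C^J\oplus\C^J$. On $\K$, and on its tensor product with any Hilbert space, put
\[
[(p,q),(p_1,q_1)]\ =\ \langle q,q_1\rangle-\langle p,p_1\rangle .
\]
For a positive matrix $Q$ write $Q(w,w_1)=\langle Qw,w_1\rangle$ and $Q(w)=Q(w,w)$.

Let $Z$ be a strict contraction on $\C^J\otimes\C^n$. Every $w=(p,q)\in\K\otimes\C^n$ splits uniquely as $w_++w_-$, with $w_+=(Za,a)$ and $w_-=(b,Z^*b)$. Moreover $[w_+,w_-]=0$. Define
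\begin{align*}
Q_Z(w)&=[w_+,w_+]-[w_-,w_-]\\
&=\|(I-Z^*Z)^{-1/2}(q-Z^*p)\|^2+\|(I-ZZ^*)^{-1/2}(p-Zq)\|^2 .
\end{align*}
As a matrix, $Q_Z=(I-\hat Z)(I+\hat Z)^{-1}$, where $\hat Z=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$. These formulas give
\begin{gather}
\|Q_Z\|=\|Q_Z^{-1}\|=\frac{1+\|Z\|}{1-\|Z\|},\label{norm}\\
\|p-Zq\|^2\le Q_Z(w),\qquad |[w,w_1]|^2\le Q_Z(w)\,Q_Z(w_1).\label{basic}
\end{gather}

For $w=(p,q)$, define the closed affine subspace
\[
\cR(w)\ =\ \{(p',q')\in\K\otimes\C^n\otimes\E:\ V(q,p')=(p,q')\}.
\]
The relation $w'\in\cR(w)$ is linear, and does not involve $Z$. Since $V$ is unitary,
\begin{equation}\label{pres}
[w',w_1']=[w,w_1]\qquad\text{whenever } w'\in\cR(w),\ w_1'\in\cR(w_1).
\end{equation}

\begin{theorem}\label{julia}
For every $Z$ and $w$,
\[
Q_{F(Z)}(w)\ =\ \min_{w'\in\cR(w)}Q_Z(w').
\]
\end{theorem}

\begin{proof}
Split $w$ relative to $F(Z)$, with $w_+=(F(Z)a,a)$ and $w_-=(b,F(Z)^*b)$. Let $u=(I-DZ)^{-1}Ca$ and $v=(I-D^*Z^*)^{-1}B^*b$. Then
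\[
V(a,Zu)=(F(Z)a,u),\qquad V^*(b,Z^*v)=(F(Z)^*b,v).
\]
So $u_+:=(Zu,u)\in\cR(w_+)$ and $u_-:=(v,Z^*v)\in\cR(w_-)$. By \eqref{pres}, $Q_Z(u_++u_-)=Q_{F(Z)}(w)$.

Now take any $w'\in\cR(w)$, and split it relative to $Z$. Since $[w'_+-u_+,w'_+-u_+]\ge0$,
\[
Q_Z(w')=2[w'_+,w'_+]-[w',w']\ \ge\ 4\,\Re[w',u_+]-2[u_+,u_+]-[w',w'].
\]
By \eqref{pres}, the right side is $2[w_+,w_+]-[w,w]=Q_{F(Z)}(w)$.
\end{proof}

The inequality here is a form of the Cauchy--Schwarz argument that proves Julia's inequality in \cite{mp}. The use of graph subspaces follows J.~Ball and J.~W.~Helton \cite{bh}, and the minimum is a shorted operator in the sense of \cite{ant}.

Take $n=1$. For \emph{any} positive definite $Q$ on $\K$, define
\[
\Lambda(Q)(w)\ =\ \min_{w'\in\cR(w)}Q(w').
\]
The minimizer is the element of $\cR(w)$ that is $Q$-orthogonal to $\cR(0)$. It is linear in $w$, so $\Lambda(Q)$ is a quadratic form. The map $\Lambda$ preserves order, is homogeneous of degree one, and sends $Q_Z$ to $Q_{F(Z)}$. In particular $\Lambda(Q)$ is positive definite.

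A \emph{selection} is a linear map $R$ from a subspace of $\K$ into $\K\otimes\E$ with $Rw\in\cR(w)$. Fix an orthonormal basis of $\E$, write $Rw=\sum_eR_ew\otimes e$, and let $\Psi_R(\sigma)=\sum_eR_e\sigma R_e^*$. If $\sigma\ge0$ has range in the domain of $R$, then
\begin{equation}\label{dual}
\tr\sigma\Lambda(Q)\ \le\ \tr\Psi_R(\sigma)Q,
\end{equation}
with equality for the minimizing selection of $Q$.

Let $Z_k\in\M_J$ be the orbit of $0$ under $F$, and put
\[
Q_k=Q_{Z_k}=\Lambda^k(I),\qquad a_k=\|Q_k\|=\|Q_k^{-1}\|.
\]

\begin{cor}\label{compare}
For all $j,k\ge0$,
\begin{equation}\label{step}
a_j^{-1}Q_k\ \le\ Q_{k+j}\ \le\ a_jQ_k .
\end{equation}
If $x$ is at level $n$, $\|\delta(x)\|\le r<1$, and $c=(1+r)/(1-r)$, then
\begin{equation}\label{levels}
c^{-1}Q_k\otimes I_n\le Q_{\delta(x_k)}\le c\,Q_k\otimes I_n,
\qquad
\frac1{c\,a_k}\le\vare_k\le\frac{2c}{a_k}.
\end{equation}
\end{cor}

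\begin{proof}
The matrix inequalities hold for $k=0$, and Theorem~\ref{julia} carries them from $k$ to $k+1$. The bounds on $\vare_k$ follow from \eqref{norm}.
\end{proof}

So $f$ is escaping exactly when $(a_k)$ is unbounded. For each $l$, fix a unit vector $\omega_l$ with $Q_l(\omega_l)=1/a_l$. By \eqref{step},
\begin{equation}\label{omega}
Q_k(\omega_l)\ \le\ a_{|l-k|}/a_l .
\end{equation}

\section{Realizations and the rate of escape}

In this section and the next, $f$ is escaping. We begin with an irreducible version of Wolff's inequality \eqref{wolff}. The use of record times is taken from A.~Karlsson \cite{ka}.

\begin{lemma}\label{density}
There are an infinite set $\mathcal T$ of positive integers, a non-zero subspace $\cL\subseteq\K$, a selection $R$ on $\cL$, and a positive matrix $\rho$ with trace $1$ and range $\cL$, such that:

(i) $\cL$ is invariant under every $R_e$, and no smaller non-zero subspace is;

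(ii) $\Psi_R(\rho)=\mu\rho$ for some $\mu\le1$;

(iii) each $w\in\cL$ is the limit, as $l\to\infty$ in $\mathcal T$, of vectors $w_l$ with $Q_l(w_l)\to0$.
\end{lemma}

\begin{proof}
Consider those $l$ with $a_l=\max_{j\le l}a_j$. Along them $a_l\to\infty$. Let $\sigma_{l,0}=\omega_l\omega_l^*$. For $i<l$, let $\sigma_{l,i+1}=\Psi_R(\sigma_{l,i})$, where $R$ is the minimizing selection of $Q_{l-i-1}$. Then $\tr\sigma_{l,i}Q_{l-i}=1/a_l$, so
\[
\tr\sigma_{l,i}\le a_{l-i}/a_l\le1,\qquad \tr\sigma_{l,i}Q_l\le a_i/a_l .
\]
Choose $\mathcal T$ so that, for every $i$, the matrices $\sigma_{l,i}$ converge along $\mathcal T$ to some $\sigma_i$. Let $N$ be the subspace of all vectors with the property in (iii). The vectors $\sigma_{l,i}^{1/2}v$ show that $\ran\sigma_i\subseteq N$. By \eqref{dual}, $\tr\sigma_i\Lambda(Q)\le\tr\sigma_{i+1}Q$ for all $Q>0$.

We have $\tr\sigma_0=1$ and $\tr\sigma_i\le1$. Therefore $\tr\sigma_m/\sum_{i<m}\tr\sigma_i\to0$, whether or not the series converges. So any cluster point $\sigma$ of $\sum_{i<m}\sigma_i/\sum_{i<m}\tr\sigma_i$ has trace $1$, has range in $N$, and satisfies
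\begin{equation}\label{super}
\tr\sigma\Lambda(Q)\ \le\ \tr\sigma Q\qquad\text{for all }Q>0 .
\end{equation}

Let $\mathcal C$ be the set of Hermitian $X$ such that $X\ge\Psi_R(\sigma)$ for some selection $R$ on $\ran\sigma$. It is convex, because $R\mapsto\Psi_R(\sigma)$ is convex. It is also closed: a bound on $X$ bounds $R$, a weak limit of selections is a selection, and $\langle\Psi_R(\sigma)v,v\rangle$ is weakly lower semicontinuous in $R$.

If $\sigma\notin\mathcal C$, there is a Hermitian $Q$ with $\tr\sigma Q<\inf_{X\in\mathcal C}\tr XQ$. Necessarily $Q\ge0$, and we may add a small multiple of $I$ to make $Q>0$. The minimizing selection of $Q$ then contradicts \eqref{super}. Hence $\Psi_R(\sigma)\le\sigma$ for some $R$.

It follows that each $R_e$ preserves $\ran\sigma$, and that the powers of $\Psi_R$ are bounded. Let $\cL$ be a minimal non-zero subspace of $\ran\sigma$ invariant under all the $R_e$. By the Perron--Frobenius theorem for positive maps \cite{eh}, $\Psi_R$ has a positive semi-definite eigenvector $\rho$ of trace $1$ supported on $\cL$. Its eigenvalue is at most $1$. Its range is invariant, and so equals $\cL$.
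\end{proof}

Fix these objects, and write $\Psi=\Psi_R$. For the next two lemmas, assume that $\mu=1$. Define
\[
g_j(Q)\ =\ \tr\rho Q-\tr\rho\Lambda^j(Q).
\]
By \eqref{dual}, $g_1\ge0$. Also
\[
g_{j+1}(Q)=g_1(Q)+g_j(\Lambda(Q))=g_j(Q)+g_1(\Lambda^j(Q)),
\]
so $0\le g_j(Q)\le g_{j+1}(Q)\le\tr\rho Q\le\|Q\|$. Let $\cM$ be the set of Hermitian matrices $M$ for which there are $j$ and $C$ with
\begin{equation}\label{defM}
(\tr MQ)^2\ \le\ C\,\|Q\|\,g_j(Q)\qquad\text{for all }Q>0 .
\end{equation}
This is a real vector space.

\begin{lemma}\label{perp}
If $Q>0$ and $\tr MQ=0$ for all $M\in\cM$, then $g_j(Q)=0$ for all $j$.
\end{lemma}

\begin{proof}
Write $\rho=\sum_{\alpha=1}^t w_\alpha w_\alpha^*$, and regard $w=(w_\alpha)$ as a vector in $\cL\otimes\C^t$. Applying the definition of $\Lambda$ to each component, $j$ times, we get
\[
\tr\rho\Lambda^j(P)=\min_{w'\in\mathcal A_j}P(w')\qquad\text{for all }P>0,
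\]
where $\mathcal A_j$ is an affine subspace of $\K\otimes\E^{\otimes j}\otimes\C^t$ that does not depend on $P$. Applying $R$ to $w$, $j$ times, gives $v\in\mathcal A_j$ with $P(v)=\tr\Psi^j(\rho)P=\tr\rho P$. So
\begin{equation}\label{gap}
g_j(P)\ =\ \max_{u}\ \bigl(2\,\Re P(v,u)-P(u)\bigr),
\end{equation}
where $u$ ranges over the vector space $v-\mathcal A_j$.

For each such $u$ there is a Hermitian $M_u$ with $\Re P(v,u)=\tr M_uP$ for all $P$. Optimizing over real multiples of $u$ in \eqref{gap} gives
\[
(\tr M_uP)^2\ \le\ P(u)\,g_j(P)\ \le\ \|u\|^2\,\|P\|\,g_j(P).
\]
Thus $M_u\in\cM$. When $P=Q$, the linear term in \eqref{gap} therefore vanishes for every $u$, and $g_j(Q)=0$.
\end{proof}

\begin{lemma}\label{spread}
If $\cM$ contains a non-zero positive semi-definite matrix, then $\rho\in\cM$.
\end{lemma}

\begin{proof}
Let $M\ge0$ be in $\cM$. Letting $Q$ in \eqref{defM} tend to the projection onto $\cL^\perp$ shows that $\ran M\subseteq\cL$. So $M\le C_1\rho$ for some $C_1$. The form $w\mapsto Q(Rw)-\Lambda(Q)(w)$ on $\cL$ is non-negative, and its pairing with $\rho$ is $g_1(Q)$. Hence
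\[
0\ \le\ \tr\Psi(M)Q\ \le\ \tr M\Lambda(Q)+C_1g_1(Q).
\]
Now $g_1(Q)^2\le\|Q\|g_1(Q)$, and
\[
(\tr M\Lambda(Q))^2\le C\|\Lambda(Q)\|\,g_j(\Lambda(Q))\le Ca_1\|Q\|\,g_{j+1}(Q).
\]
So $\Psi(M)\in\cM$.

Choose $M\ge0$ in $\cM$ of maximal rank. As $M+\Psi(M)\in\cM$, the range of $M$ is invariant under every $R_e$, and so equals $\cL$. Thus $\rho$ is at most a multiple of $M$, and \eqref{defM} holds for $\rho$.
\end{proof}

\begin{theorem}\label{rate}
If $f$ is escaping and $r<1$, there is a constant $C$ such that \eqref{mainrate} holds for all $m$ whenever $\|\delta(x)\|\le r$. Moreover $\sum_{k\le m}\vare_k\le\sqrt{2C(m+1)}$, and $\#\{k:\vare_k\ge\vare\}\le C/\vare^2$.
\end{theorem}

\begin{proof}
By \eqref{levels}, inequality \eqref{mainrate} will follow from
\begin{equation}\label{arate}
\sum_{k=0}^m\frac1{a_k}\ =\ O(a_m).
\end{equation}
This certainly holds if $a_k$ grows at least linearly. Let $h_k=\tr\rho Q_k$. Then $h_k\ge1/a_k$, and $h_{k+1}\le\mu h_k$ by \eqref{dual}. If $\mu<1$, then $a_k$ grows exponentially. So assume $\mu=1$. By separation, either $\cM$ contains a non-zero positive semi-definite matrix, or some positive definite matrix is orthogonal to $\cM$.

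In the first case, Lemma~\ref{spread} gives $j$ and $C$ with $h_k^2\le Ca_k(h_k-h_{k+j})$ for all $k$. Since $h_k$ is non-increasing,
\[
\frac1{a_k}\ \le\ C\Bigl(\frac1{h_{k+j}}-\frac1{h_k}\Bigr).
\]
Summing, the left side of \eqref{arate} is at most $Cj/h_{m+j}\le Cj\,a_{m+j}\le Cj\,a_ja_m$.

In the second case, let $P_0>0$ be orthogonal to $\cM$, and let $P_k=\Lambda^k(P_0)$. There is a constant $c$ with $c^{-1}Q_k\le P_k\le cQ_k$ for all $k$. By Lemma~\ref{perp}, $\tr\rho P_k$ is a positive constant. So $g_1(P_k)=0$, which means that $R$ is the minimizing selection of every $P_k$ on $\cL$.

Fix any selection $\tilde R$ defined on all of $\K$. For $w\in\cL$, the vector $Rw$ is $P_k$-orthogonal to $\cR(0)$, so $P_{k+1}(w,v)=P_k(Rw,\tilde Rv)$ for all $v\in\K$. Thus the restrictions $X_k=P_k|_{\cL}:\cL\to\K$ obey a linear recursion with constant coefficients,
\[
X_{k+1}\ =\ \sum_e\tilde R_e^*X_kR_e .
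\]
Suppose $(X_k)$ were bounded. For $w\in\cL$ and $w_l$ as in Lemma~\ref{density}(iii),
\[
P_l(w)\ \le\ \|X_lw\|\,\|w-w_l\|+P_l(w)^{1/2}P_l(w_l)^{1/2}\ \to\ 0 .
\]
This contradicts the constancy of $\tr\rho P_k$. So $(X_k)$ is an unbounded orbit of a linear map on a finite dimensional space. By the Jordan form, $\|X_k\|$ grows at least linearly, and so does $a_k\ge\|X_k\|/c$. This proves \eqref{arate}.

Finally, let $s_m=\sum_{k\le m}\vare_k$. By \eqref{mainrate}, $s_m^2-s_{m-1}^2\le2C$, which bounds $s_m$. If $m$ is the $N$-th index with $\vare_m\ge\vare$, then $N\vare^2\le\vare_ms_m\le C$.
\end{proof}

\section{Limit points of orbits}

Let
\[
\mathcal B=\{w\in\K:\ \sup_kQ_k(w)<\infty\},\qquad
\mathcal W=\{w\in\mathcal B:\ [w,v]=0\text{ for all }v\in\mathcal B\}.
\]
These are subspaces. If $(p,q)\in\mathcal W$, then $\|p\|=\|q\|$. So $\mathcal W=\{(\tau\xi,\xi):\xi\in S\}$ for a subspace $S\subseteq\C^J$ and an isometry $\tau$.

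We claim that there are unit vectors $w_k$ with
\begin{equation}\label{claim}
Q_k(w_k)\to0,\qquad \limsup_{k\to\infty}Q_j(w_k)\le1\quad\text{for every }j .
\end{equation}
By Theorem~\ref{rate}, $a_k\to\infty$. By \eqref{step}, $(a_k)$ is submultiplicative, so $\alpha=\lim a_k^{1/k}\ge1$ exists. For $\theta>0$, let $l=l(k,\theta)$ maximize $\theta^{-l}a_l$ over $0\le l\le k$. Then \eqref{omega} gives
\begin{equation}\label{record}
Q_j(\omega_l)\ \le\ a_{l-j}/a_l\ \le\ \theta^{-j},\qquad j\le l .
\end{equation}

If $\alpha>1$, take $1<\theta<\alpha$. Then $l\to\infty$ with $k$, and a cluster point $\omega$ of $\omega_l$ has $Q_j(\omega)\le\theta^{-j}$ for all $j$. The constant sequence $w_k=\omega$ satisfies \eqref{claim}.

If $\alpha=1$, take $\theta<1$. We have
\[
\theta^{-(k-l)}a_k\ \le\ a_l\ \le\ a_{k-l}\,a_k .
\]
So $k-l$ is bounded in terms of $\theta$, and by \eqref{omega}, $Q_k(\omega_l)\le a_{k-l}/a_k\to0$. If $\theta_k$ increases to $1$ slowly enough, then by \eqref{record} the vectors $w_k=\omega_{l(k,\theta_k)}$ satisfy \eqref{claim}.

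Every cluster point of $(w_k)$ lies in $\mathcal B$. For $v\in\mathcal B$, \eqref{basic} gives $|[w_k,v]|^2\le Q_k(w_k)Q_k(v)\to0$. So every cluster point lies in $\mathcal W$. Hence $S\ne0$, and there are unit vectors $\xi_k\in S$ with $w_k-2^{-1/2}(\tau\xi_k,\xi_k)\to0$.

Write $w_k=(p_k,q_k)$. For $x$ at level $n$ and a unit vector $v\in\C^n$, \eqref{basic} and \eqref{levels} give
\[
\|p_k\otimes v-\delta(x_k)(q_k\otimes v)\|^2\ \le\ c\,Q_k(w_k)\ \to\ 0 .
\]
This is \eqref{mainwhere}. That statement is unchanged if $\xi_k$ is multiplied by a unimodular scalar. Also, $\vare_k$ decays exponentially exactly when $\alpha>1$. We have established the following.

\begin{theorem}\label{where}
If $f$ is escaping, there are a non-zero subspace $S\subseteq\C^J$, an isometry $\tau:S\to\C^J$, and unit vectors $\xi_k\in S$ such that \eqref{mainwhere} holds for all $x\in\gdel$. If $\dim S=1$, or if $\vare_k$ decays exponentially, then $\xi_k$ can be taken constant.
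\end{theorem}

\section{Orbits that approach no single face}

Let $\cH_m$ be the set of $m$-by-$m$ block matrices, with blocks in $\M_n$ for any $n$, whose real part is positive definite. This positivity is preserved by sums, inverses, Schur complements, invertible congruences, and the addition of skew-Hermitian matrices. The Cayley transform $Z=I-2(X+I)^{-1}$ identifies $\cH_2$ with the $2$-by-$2$ matrix ball.

We shall build a self-map of $\cH_2\times\cH_2$ whose two components take turns travelling far out. While one component is close to the boundary, it suppresses the force that holds the other in place, and the other can come back. The map is a limit of successively smaller perturbations, in the manner of \cite{ak}.

Let $K=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. For $X,N\in\cH_2$, define
\[
X\star N=\begin{pmatrix}X_{11}&0\\0&N_{22}\end{pmatrix}
-\begin{pmatrix}X_{12}&0\\0&N_{21}\end{pmatrix}
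\begin{pmatrix}X_{22}&I\\-I&N_{11}\end{pmatrix}^{-1}
\begin{pmatrix}X_{21}&0\\0&N_{12}\end{pmatrix}.
\]
This is the cascade connection of circuit theory (compare \cite{re}). It is a Schur complement of the sum of $X\oplus N$ and a skew-Hermitian constant, so it lies in $\cH_2$.

For real $r$ with $|r|\ge4$, put $\lambda=|r|^{-3/2}$ and $\theta=1-\lambda$. Define
\[
\Theta_r(X,\zeta)\ =\ rK+(X-rK)\star\bigl(K+\lambda(\zeta\oplus\zeta+K)^{-1}\bigr).
\]
This is an nc map from $\cH_2\times\cH_1$ to $\cH_2$. We also allow $\zeta=0$. The formula then becomes $rK+(I\oplus\theta I)(X-rK)(I\oplus\theta I)$, which is again in $\cH_2$.

Call a scalar matrix \emph{special} if it is
\[
X=\begin{pmatrix}y&b\\-b&s\end{pmatrix},\qquad y\ge1,\quad b\in\mathbb R,\quad 0<s\le1 .
\]

\begin{lemma}\label{stage}
Let $X$ be special and $\zeta\ge0$. Put $\gamma=\lambda\zeta/(1+\zeta^2)$ and $\nu=1-\lambda/(1+\zeta^2)$. Then $\Theta_r(X,\zeta)$ is special, with entries
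\begin{equation}\label{entries}
y'=y+\frac{\gamma(b-r)^2}{1+\gamma s},\qquad
b'=r+\frac{\nu(b-r)}{1+\gamma s},\qquad
s'=\gamma+\frac{\nu^2s}{1+\gamma s}.
\end{equation}
In particular $y'\ge y$, and $b'$ lies between $b$ and $r$. Moreover, the quantity
\[
E_r\ =\ y+\frac{(b-r)^2}{1+s}
\]
does not increase.
\end{lemma}

\begin{proof}
As $K^2=-I$, we have $K+\lambda(\zeta I+K)^{-1}=\gamma I+\nu K$, and \eqref{entries} follows by multiplying out. Since
\[
\gamma^2+\nu^2=1-\frac{2\lambda-\lambda^2}{1+\zeta^2}\le1,
\]
the number $Y=\gamma+\nu^2/(1+\gamma)$ is at most $1$. So $0<s'\le Y\le1$. Substituting \eqref{entries} gives
\[
y'+\frac{(b'-r)^2}{1+s'}\ =\ y+\frac{Y(b-r)^2}{1+Ys}\ \le\ y+\frac{(b-r)^2}{1+s}.\qedhere
\]
\end{proof}

A \emph{stage} is a pair $(r,L)$ with $|r|\ge4$ and $0<L\le\infty$. We call $r$ its \emph{centre}. The stage is \emph{fading} if $L<\infty$, and \emph{permanent} if $L=\infty$.

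A finite list of stages for each of the two components defines an nc self-map of $\cH_2\times\cH_2$, as follows. Given $(X^0,X^1)$, compute
\[
\ell\ =\ \sum_{i=0,1}\bigl(X^i_{11}-X^i_{12}(X^i_{22})^{-1}X^i_{21}\bigr)\ \in\ \cH_1 .
\]
Keeping this value of $\ell$, apply to each component the maps $\Theta_r(\,\cdot\,,\ell/L)$ from its own list, in order.

We always follow the orbit of $(I,I)$, and write $\ell_k$ for the value of $\ell$ at time $k$. By Lemma~\ref{stage}, the orbit consists of special matrices. In each component, $b$ stays in the convex hull of $0$ and the centres, and $\ell\ge b^2/s$.

In a fading stage, both $\gamma$ and $1-\nu$ are at most $L/\ell$. So for each list of fading stages there is a constant $C$, independent of $X$ and $\ell$, such that their combined effect $(y,b,s)\mapsto(\hat y,\hat b,\hat s)$ satisfies
\begin{equation}\label{fading}
0\le\hat y-y\le\frac{C(1+b^2)}{\ell},\qquad
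|\hat b-b|\le\frac{C(1+|b|)}{\ell},\qquad
|\hat s-s|\le\frac C\ell .
\end{equation}
A permanent stage acts by
\begin{equation}\label{permanent}
(y,b,s)\ \mapsto\ (y,\ b+\lambda(r-b),\ \theta^2s).
\end{equation}
Say that a component is \emph{steered to $r$} if its list consists of fading stages, with centres in $[-|r|,|r|]$ and constant $C\le|r|^{1/2}/4$, followed by one permanent stage with centre $r$.

The exponent in $\lambda=|r|^{-3/2}$ serves two purposes. Since $\lambda r\to0$, the map \eqref{permanent} tends to the identity as $|r|\to\infty$. Since $\lambda r^2\to\infty$, it nevertheless overcomes the fading stages near $(b,s)=(r,0)$.

\begin{lemma}\label{trap}
Suppose a component is steered to $r$, and $\eta>0$. There is $\kappa\in(0,\eta)$, independent of the list of the other component, with the following property. If $|b-r|<\kappa$ and $s<\kappa$ at time $t$, then $(b,s)\to(r,0)$, the entry $y$ increases by at most $\eta$ after time $t$, and
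\[
1/\ell_{t+i}\ \le\ \eta\,\theta^i\qquad\text{for all }i\ge0 .
\]
\end{lemma}

\begin{proof}
As long as $|b-r|\le1$, we have $1/\ell\le4s/r^2$. Since $4C/r^2\le\lambda$, \eqref{fading} and \eqref{permanent} give
\[
s_{k+1}\le\theta^2(1+\lambda)s_k\le\theta s_k,\qquad
|b_{k+1}-r|\le\theta|b_k-r|+C's_k,\qquad
y_{k+1}\le y_k+C's_k ,
\]
where $C'$ depends only on $C$ and $r$. If $\kappa(1+C'/\lambda)\le1$, induction gives $s_{t+i}\le\kappa\theta^i$ and $|b_{t+i}-r|\le1$ for all $i$. All the assertions follow once $\kappa$ is small enough.
\end{proof}

\begin{lemma}\label{induction}
There are maps $f_n$ defined by lists of stages, numbers $r_n$ with $|r_n|\ge n$, and times $1\le T_1<T_2<\cdots$, such that the orbit of $f_n$ has the following properties.

(i) Component $n$ mod $2$ is steered to $r_n$, and its entries $(b,s)$ tend to $(r_n,0)$. All stages of the other component are fading. In both components $\sup y<2$.

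(ii) In component $n$ mod $2$, we have $|b-r_n|<1$ at time $T_n$. If $n\ge2$, then $|b|<3$ at some time between $T_{n-1}$ and $T_n$.

(iii) Up to time $T_n$, the orbits of $f_n$ and $f_{n+1}$ differ by less than $2^{-n-1}$ in every entry.
\end{lemma}

\begin{proof}
For $f_1$, give component $1$ the single stage $(4,\infty)$, give component $0$ the empty list, and take $T_1$ large.

Suppose $f_n$ has been constructed. Call its steered component $\mathsf A$ and the other $\mathsf B$, and let $\theta_n=1-|r_n|^{-3/2}$.

\smallskip
\emph{Step 1: steering $\mathsf B$.} Let $C$ be the constant in \eqref{fading} for the list of $\mathsf B$, and let $P\ge0$ bound the moduli of its centres. Choose $\eta>0$ so small that both $\eta$ and
\[
\Sigma\ :=\ C\eta\sum_{i\ge0}(P+2+i)^2\,\theta_n^i
\]
are less than $\frac12(2-\sup y)$, where the supremum is over both components. In particular $\Sigma<1$. Take $\kappa$ from Lemma~\ref{trap} for $\mathsf A$, and a time $t>T_n$ at which the hypothesis of that lemma holds.

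Append to the list of $\mathsf B$ a permanent stage with centre $r$. Choose the sign of $r$ so that $rb\le0$, where $b$ is the entry of $\mathsf B$ at time $t$ under $f_n$. Call the new map $g$. As $|r|\to\infty$, the orbit of $g$ up to time $t$ tends to that of $f_n$. Fix $|r|\ge n+1$ so large that $\mathsf B$ is steered to $r$, the hypothesis of Lemma~\ref{trap} still holds for $\mathsf A$ at time $t$, and the two orbits differ up to time $t$ by less than both $2^{-n-2}$ and $\eta$.

By Lemma~\ref{trap}, under $g$ the entries $(b,s)$ of $\mathsf A$ tend to $(r_n,0)$, its entry $y$ has supremum less than $2$, and $1/\ell_{t+i}\le\eta\theta_n^i$.

Now consider $\mathsf B$ under $g$. Its fading stages do not increase $\max(|b|,P)$, and its permanent stage increases $|b|$ by at most $\lambda|r|\le\frac12$. So $|b_{t+i}|\le P+1+i$, however large $r$ is. By \eqref{fading}, $y$ increases by at most $\Sigma$ after time $t$, so $\sup y<2$. The changes in $b$ and $s$ caused by the fading stages tend to zero, so \eqref{permanent} forces $(b,s)\to(r,0)$.

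In each step after time $t$, the entry $b$ of $\mathsf B$ moves by at most $\Sigma+2\lambda|r|\le2$. At time $t$, either $|b|\le2$, or $b$ and $r$ have opposite signs. Hence $|b|\le2$ at some time $t'\ge t$. Put $r_{n+1}=r$.

\smallskip
\emph{Step 2: releasing $\mathsf A$.} Take a new small $\eta\in(0,1)$, and take $\kappa$ from Lemma~\ref{trap} for $\mathsf B$. Choose $T_{n+1}>t'$ so that, for $g$ at that time, the hypothesis of the lemma holds for $\mathsf B$, and $|b-r_n|<\kappa$ in $\mathsf A$.

Define $f_{n+1}$ by replacing the last stage $(r_n,\infty)$ of $\mathsf A$ by $(r_n,L)$. As $L\to\infty$, the orbit up to time $T_{n+1}$ tends to that of $g$. Fix $L$ so large that the strict inequalities at time $T_{n+1}$ persist, and the orbits differ up to that time by less than both $2^{-n-2}$ and $\eta$. This gives (iii), and (ii) for $n+1$.

Lemma~\ref{trap} gives the assertions of (i) about $\mathsf B$, provided $\eta$ is small. It also gives
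\[
\sum_{k\ge T_{n+1}}1/\ell_k\ \le\ \eta\,|r_{n+1}|^{3/2}.
\]
It remains to bound $y$ in $\mathsf A$. By Lemma~\ref{stage}, the last stage of $\mathsf A$ does not increase $E_{r_n}$, whatever the value of $L$. Since $|b|\le|r_n|$, \eqref{fading} shows that the earlier stages increase $E_{r_n}$ by at most $C''/\ell_k$ at time $k$, where $C''$ is independent of $L$ and $\eta$. So at all later times
\[
y\ \le\ E_{r_n}\ \le\ y_{T_{n+1}}+\kappa^2+C''\eta\,|r_{n+1}|^{3/2}.
\]
Here $y_{T_{n+1}}$ exceeds the supremum of $y$ under $g$ by at most $\eta$. So the right side is less than $2$ if $\eta$ was chosen small enough.
\end{proof}

\begin{theorem}\label{fail}
The product of two $2$-by-$2$ matrix balls, and each $J$-by-$J$ matrix ball with $J\ge4$, has an nc self-map such that every orbit tends to the boundary, and the convex hull of its cluster set meets the domain.
\end{theorem}

\begin{proof}
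First let $\delta(Z^0,Z^1)=Z^0\oplus Z^1$, so that $\gdel$ is the product. Transfer the maps $f_n$ to $\gdel$ by the Cayley transform; the point $(I,I)$ becomes $0$. By Montel's theorem and a diagonal argument, a subsequence converges locally uniformly at every level to an nc map $f$ with $\|\delta\circ f\|\le1$.

At time $1$, the orbit of $f_1$ has $s\ge49/64$ in both components. By Lemma~\ref{induction}(iii), the limit has $s\ge17/64$ and $y\ge1$, so $f(0)\in\gdel$. By the maximum principle at each level, $f$ is a self-map of $\gdel$.

The orbit of $0$ under $f$ is the limit of the orbits under $f_n$. By Lemma~\ref{induction}, in half-plane coordinates each component of it has
\[
1\le y\le2,\qquad 0<s\le1,\qquad \liminf|b|\le4,\qquad \limsup|b|=\infty .
\]
When $|b|\to\infty$, we have $(X+I)^{-1}\to0$. So in ball coordinates, each component has $I$ as one cluster point. It has another cluster point $Z'$ with $I-Z'$ invertible, coming from times at which $b$ is bounded. As $\delta(0)=0$, the image of this orbit under $\delta$ is the sequence $Z_k$ of Section~3. We conclude that
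\begin{equation}\label{noconv}
(Z_k\otimes I_n)\,\xi\quad\text{converges only if }\xi=0 .
\end{equation}
Moreover $f$ is escaping, so every orbit tends to the boundary by Theorem~\ref{rate}.

Let $x$ be at level $n$, and suppose that the convex hull of the cluster set of $(x_k)$ lies in the boundary. Take a point $z$ in the relative interior of this hull, and unit vectors $\xi,\xi'$ with $\delta(z)\xi=\xi'$. The affine function $\Re\langle\delta(\cdot)\xi,\xi'\rangle$ attains its maximum $1$ at $z$, so it is constant on the hull. Therefore $p_k:=\delta(x_k)\xi\to\xi'$, and
\[
Q_{\delta(x_k)}\bigl((p_k,\xi)\bigr)\ =\ 1-\|p_k\|^2\ \to\ 0 .
\]
By \eqref{levels} and \eqref{basic}, $p_k-(Z_k\otimes I_n)\xi\to0$. This contradicts \eqref{noconv}.

For the $J$-by-$J$ ball, first compress to two diagonal $2$-by-$2$ blocks, then apply $f$, and fill the other entries with zeros. After one step, every orbit of this map is an orbit of $f$.
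\end{proof}

\section{Deducing commutative results from the nc theorems}

Let $\gamma$ be a matrix of polynomials in $d$ commuting variables, and let $\psi$ be a holomorphic self-map of $\Omega=\{z\in\C^d:\|\gamma(z)\|<1\}$. Suppose that $\gamma\circ\psi$ is in the Schur--Agler class. This means that $\|\gamma(\psi(T))\|\le1$ for all commuting tuples $T$ of Hilbert space operators with $\|\gamma(T)\|<1$.

By \cite{at,bb}, $\gamma\circ\psi$ then has a unitary realization, so \eqref{semi} holds with $\gamma$ in place of $\delta$. That is all we used, so Theorems~\ref{rate} and \ref{where} apply to $\psi$. On the bidisk, And\^o's theorem makes the Schur--Agler condition automatic. With Theorem~\ref{abate}, we get the following.

\begin{cor}
Let $\psi$ be any holomorphic self-map of $\D^2$ with no fixed point, and let $(z_k,w_k)$ be an orbit. Then $\vare_k=1-\max(|z_k|,|w_k|)$ satisfies \eqref{mainrate}.

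The same holds, with $\vare_k=1-\|z_k\|$, for a fixed point free self-map of the ball in $\C^d$ whose components form a contractive row multiplier of the Drury--Arveson space.
\end{cor}

Restricting Theorem~\ref{fail} to level one shows that the extra hypothesis in Chu's theorem \cite{chu} cannot be dropped, even for maps in the Schur--Agler class.

\begin{cor}
For $J\ge4$, the classical Cartan domain of $J$-by-$J$ strict contractions has a fixed point free self-map in the Schur--Agler class such that no orbit has its cluster set in the closure of a single boundary component.
\end{cor}

\section{Examples}

\begin{examp}\label{exsharp}
Let $d=1$, $\delta(x)=x$, and $f(x)=(1+3x^2)(3+x^2)^{-1}$. In the right half-plane this is the map $\zeta\mapsto\zeta+\zeta^{-1}$, so it is an nc self-map. Starting from $\zeta_0=1$, we have $\zeta_{k+1}^2=\zeta_k^2+2+\zeta_k^{-2}$, so $\zeta_k\sim\sqrt{2k}$. Hence
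\[
\vare_k=\frac2{\zeta_k+1}\sim\sqrt{\frac2k},\qquad
\vare_m(\vare_0+\dots+\vare_m)\to4 .
\]
So all three estimates in Theorem~\ref{rate} have the best possible order.
\end{examp}

\begin{examp}
Let $\delta$ have the coordinates $x^1,\dots,x^d$ in its first column and zeros elsewhere, so that $\gdel$ is the column ball. Let $f$ have no fixed point, and let $e_1$ be the first basis vector. Since $\|\tau\xi_k\|=1$, \eqref{mainwhere} forces $|\langle\xi_k,e_1\rangle|\to1$. So $e_1\in S$, and every orbit converges to the scalar boundary point $\tau e_1$. Up to transposition, this is the convergence theorem of Belinschi and Shamovich \cite{bs} for the row ball. Theorem~\ref{rate} adds the sharp mean rate of approach to the boundary, uniformly in the size of the matrices.
\end{examp}

\end{document}
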